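\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref,enumerate}

\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rad}{\mathbf{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Sy}{\mathrm{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Factorizations with many factors]{Factorizations of finite groups with many factors}
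\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a finite group is a product of $k$ subgroups, each satisfying a nontrivial law of length at most $\ell$, then its nonsolvable length is bounded in terms of $k$ and $\ell$. No permutability of the factors is assumed. In contrast, the solvable radical of a product of $60$ abelian subgroups can have arbitrarily large Fitting height.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{factorization} of a group $G$ with $k$ factors we mean an equality $G=H_1H_2\cdots H_k$ in which $H_1,\dots,H_k$ are subgroups. The factors need not permute with each other. Groups are finite unless stated otherwise. This paper concerns the following problem.

\begin{problem}\label{PrbMain}
Determine how the factors of a factorization $G=H_1H_2\cdots H_k$ restrict the nonsolvable part of $G$.
\end{problem}

For two factors much is known. A product of two abelian groups is metabelian by a theorem of It\^o~\cite{Ito}. A product of two nilpotent groups is solvable by the work of Wielandt~\cite{Wielandt1958} and Kegel~\cite{Kegel}, although its derived length is not bounded by the nilpotency classes~\cite{LNG}. Kazarin~\cite{Kazarin} determined the possible composition factors of a product of two solvable groups. The classification of the factorizations of almost simple groups with two factors, which Wielandt asked for in 1979, was obtained for maximal factors in~\cite{LPS} and has been completed by Guralnick, Li, Wang and Xia~\cite{GLWX}; see~\cite{LWX} for the orthogonal groups of minus type.

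To pass from simple groups to arbitrary groups, one also needs to know how many layers of simple groups can occur. The \emph{nonsolvable length} $\lambda(G)$ is the least number of nonsolvable quotients in a normal series of $G$ whose quotients are solvable or direct products of nonabelian simple groups~\cite{KS1}. Khukhro and Shumyatsky~\cite{KS2} bounded $\lambda(H_1H_2)$ in terms of the generalized Fitting heights of the two factors when their orders are coprime. Fumagalli, Leinen and Puglisi~\cite{FLP} bounded $\lambda(G)$ by the length of any nontrivial law of $G$.

With three or more factors, the usual tools are no longer available. A factor need not be transitive on the cosets of another, and a factorization need not induce one on a subgroup containing a factor. Moreover, every finite group embeds in a product of a bounded number of abelian groups (see Lemma~\ref{LemGL}), so such products satisfy no common law. The literature on many factors, for example~\cite{Abert2002,GLMS,LP}, is largely devoted to constructing short factorizations. Our main result is a restriction that holds for any number of factors.

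\begin{theorem}\label{ThmMain}
For positive integers $k$ and $\ell$ there is an integer $f(k,\ell)$ with the following property. Let $H_1,\dots,H_k$ be subgroups of a finite group $G$, each satisfying a nontrivial law of length at most $\ell$. Suppose that $G=H_1H_2\cdots H_k$ or, more generally, that
\begin{equation}\label{EqnCover}
|G/N|\leqslant k\prod_{i=1}^k|H_iN/N|\quad\text{for every normal subgroup $N$ of $G$}.
\end{equation}
Then $\lambda(G)\leqslant f(k,\ell)$, and $G$ has no alternating composition factor of degree greater than $f(k,\ell)$.
\end{theorem}

The theorem applies, for instance, to factors that are abelian, of bounded derived length, or of bounded exponent. Condition~\eqref{EqnCover} holds as soon as $H_1H_2\cdots H_k$ has density at least $1/k$ in $G$, and this gives a structure theorem for profinite groups.

\begin{corollary}\label{CorProfinite}
Let $G$ be a profinite group, and let $H_1,\dots,H_k$ be closed subgroups, each satisfying a nontrivial law. If $H_1H_2\cdots H_k$ has positive Haar measure, then $G$ has a finite series of closed normal subgroups in which every quotient is prosolvable or a Cartesian product of nonabelian finite simple groups.
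\end{corollary}

It is natural to ask whether the solvable layers can be bounded as well. They cannot, even for abelian factors.

\begin{theorem}\label{ThmFitting}
For every positive integer $h$ there is a finite group which is a product of $60$ abelian subgroups and whose solvable radical has Fitting height at least $h$.
\end{theorem}

\begin{remark}
We add some comments on these results.
\begin{enumerate}[{\rm(I)}]
\item The case $G=H_1$ of Theorem~\ref{ThmMain} is the theorem of~\cite{FLP}, with a weaker bound. That theorem is not used here.
\item The bound must grow at least linearly with $k$. Also, the law cannot be replaced by nilpotency of the factors, already for $k=3$. Both facts are shown in Lemma~\ref{LemWreath}. We make no attempt to optimize $f(k,\ell)$.
\item The proof depends on the classification of finite simple groups through Lemma~\ref{LemCited}.
\item The groups constructed for Theorem~\ref{ThmFitting} are nonsolvable. We have not been able to decide whether a \emph{solvable} product of $k$ abelian subgroups has Fitting height bounded in terms of $k$.
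\end{enumerate}
\end{remark}

To prove Theorem~\ref{ThmMain} we attach one random element $g$ of $G$ to the subgroups $H_1,\dots,H_k$. Let $u(m)$ be the largest expected fixed point ratio of $g$ in a transitive action of $G$ that induces a group of nonsolvable length at least $m$. We show that $u(m)$ drops by a fixed amount whenever $m$ increases by a fixed amount, which bounds $\lambda(G)$. Section~\ref{SecFpr} compares an arbitrary action with the action on a nonabelian chief factor, and Section~\ref{SecLaw} provides the drop. Section~\ref{SecLaw} uses two known ideas: changing a generator along the trajectory of a word, as in Ab\'ert~\cite{Abert2005}, and the random sampling with which Katz and Trevisan~\cite{KT} bound the size of locally decodable codes. A precursor for iterated wreath products of cyclic groups of prime order is the theorem of Ab\'ert and Vir\'ag~\cite{AV} that their solvable subgroups have Hausdorff dimension zero.

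\section{Preliminaries}

Write $\Rad(G)$ for the solvable radical of $G$ and $G^{(\infty)}$ for its solvable residual. Groups act on the right, and $G^\Omega$ denotes the permutation group induced by $G$ on a $G$-set $\Omega$.

Put $D_0(G)=G^{(\infty)}$. For $m\geqslant0$ put $D_{m+1}(G)=E^{(\infty)}$, where $E$ is the smallest normal subgroup of $D_m(G)$ whose quotient is a (possibly trivial) direct product of nonabelian simple groups. These subgroups are characteristic, and their formation commutes with epimorphisms. The nonsolvable length $\lambda(G)$ is the least $m$ such that $D_m(G)=1$.

\begin{lemma}\label{LemLength}
Let $K$ and $N$ be normal subgroups of a group $G$.
\begin{enumerate}[{\rm(a)}]
\item $\lambda(G/N)\leqslant\lambda(G)\leqslant\lambda(N)+\lambda(G/N)$.
\item $\lambda(G/(K\cap N))=\max\{\lambda(G/K),\lambda(G/N)\}$.
\item If $G$ acts on $\Sigma$ and all $K$-orbits have size at most $n$, then $\lambda(G/K)\geqslant\lambda(G^\Sigma)-n^2$.
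\item If $G$ is nonsolvable, then $G/\Rad(G)$ has a minimal normal subgroup whose set $\Sigma$ of simple direct factors satisfies $\lambda(G^\Sigma)\geqslant\lambda(G)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts~(a) and~(b) follow from the description by the subgroups $D_m$. A subgroup of $\Sy_n$ has nonsolvable length at most $\log_2n!\leqslant n^2$. Hence in~(c) we have $\lambda(K^\Sigma)\leqslant n^2$ by~(b), and the assertion follows from~(a). For~(d), let $L$ be the kernel of the action of $G$ on all the simple direct factors of the socle of $G/\Rad(G)$. Outer automorphism groups of simple groups are solvable, so $\lambda(L)=1$ and $\lambda(G/L)\geqslant\lambda(G)-1$. Now apply~(b) to the orbits of this action.
\end{proof}

Suppose that $N/\Rad(N)$ is a direct product of nonabelian simple groups. If $K$ is subnormal in $N$, then $K\Rad(N)/\Rad(N)$ is the product of some of these simple groups, and we denote the set of them by $\supp(K)$.

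\begin{lemma}\label{LemSupport}
Let $N$ be as above, let $K$ be normal in $N$, and let $L$ and $L'$ be normal in $K$.
\begin{enumerate}[{\rm(a)}]
\item $\supp(L\cap L')=\supp(L)\cap\supp(L')$, and $\supp(L^x)=\supp(L)$ for all $x\in N$.
\item The quotient of $K/L$ by its solvable radical is isomorphic to the direct product of the groups in $\supp(K)\setminus\supp(L)$. The isomorphism commutes with every automorphism of $N$ that preserves $K$ and $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\Rad(N)$. The first assertion of~(a) holds because $[L,L']\leqslant L\cap L'$ and nonabelian simple groups are perfect. The second holds because $LR/R$ is normal in $N/R$. For~(b), the natural epimorphism $K/L\to KR/LR$ has the solvable kernel $L(K\cap R)/L$.
\end{proof}

The next lemma lists the consequences of the classification of finite simple groups that we use. Part~(a) is standard, part~(b) follows from~\cite[Theorem~2]{LS}, and parts~(c) and~(d) follow from~\cite[Corollaries~1.5 and~1.1]{Maroti}.

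\begin{lemma}\label{LemCited}
The following statements hold.
\begin{enumerate}[{\rm(a)}]
\item A nonabelian simple group $T$ has solvable outer automorphism group and is generated by two elements. In particular, $|\Aut(T)|\leqslant|T|^2$.
\item In an almost simple primitive group whose socle is not alternating, a nonidentity element fixes at most two thirds of the points.
\item Let $d\geqslant4$. A permutation group of degree $n$ with no alternating composition factor of degree greater than $d$ has order at most $d^n$.
\item A primitive group of degree $n$ not containing $\A_n$ has order at most $50n^{\sqrt n}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LemBlocks}
For $d\geqslant5$ and $0<\delta\leqslant1$ there is an integer $b=b(d,\delta)$ with the following property. If $X$ is a transitive group of degree $s$ with no alternating composition factor of degree greater than $d$, then $X$ preserves a partition $\calP$ with parts of size at most $b$ such that $|X^\calP|\leqslant2^{\delta s}$.
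\end{lemma}

\begin{proof}
Let $c=2\delta^{-1}\log_2d$. Choose $n_0>d$ such that $50n^{\sqrt n}\leqslant2^{\delta n/2}$ for all $n\geqslant n_0$, and let $b=\lceil cn_0\rceil$. By Lemma~\ref{LemCited}(c), on any invariant partition with parts of size at least $c$, the group induced by $X$ has order at most $d^{s/c}=2^{\delta s/2}$.

If $s\leqslant b$, take the partition with one part. Otherwise, a maximal chain of invariant partitions has consecutive members $\calP$ and $\calQ$ whose parts have size at most $b$ and greater than $b$, respectively. We may assume that the parts of $\calP$ have size less than $c$. Then each part of $\calQ$ contains $n$ parts of $\calP$, where $n\geqslant n_0$. The kernel of $X^\calP\to X^\calQ$ is a subdirect product of at most $s/n$ groups, each normal in a primitive group of degree $n$. None of them contains $\A_n$, as their composition factors are composition factors of $X$. So each is trivial or lies in a primitive group not containing $\A_n$. By Lemma~\ref{LemCited}(d) the kernel has order at most $2^{\delta s/2}$. Since $|X^\calQ|\leqslant2^{\delta s/2}$, the lemma follows.
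\end{proof}

\section{Notation}

For an element $g$ acting on a finite nonempty set $\Omega$, let $\fpr_\Omega(g)$ be the proportion of the points fixed by $g$. If $g$ preserves a partition of $\Omega$, we say that $g$ \emph{twists} a part $B$ if it fixes $B$ setwise but not pointwise. For a nonabelian chief factor $M$ of a group $G$ and $g\in G$, let $c_M(g)$ be the proportion of the simple direct factors of $M$ that are centralized by $g$. Thus $g$ fails to centralize a simple direct factor if it moves it to another one or induces a nontrivial automorphism on it. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, and longer commutators are left-normed.

Fix a positive integer $\ell$, and let $\calV$ be the set of nonempty reduced words of length at most $\ell$ in $\ell$ free generators. After renaming the variables, every nontrivial law of length at most $\ell$ belongs to $\calV$. For a group $H$, let $\mu_H$ be the distribution of the random element
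\[
v(\mathbf a)v(\mathbf b)^{-1},
\]
where $v\in\calV$ and the tuples $\mathbf a,\mathbf b\in H^\ell$ are chosen uniformly and independently. An epimorphism $H\to\overline H$ sends $\mu_H$ to $\mu_{\overline H}$.

\section{Fixed point ratios}\label{SecFpr}

Throughout this section, $d\geqslant5$ is an integer, $\beta=1-1/d!$, and $T$ is a nonabelian simple group which is not alternating of degree greater than $d$. Our aim is Lemma~\ref{LemFpr}, which says that an element with many fixed points centralizes almost all the simple groups at the top of a transitive normal subgroup. We begin with one simple group.

\begin{lemma}\label{LemSimple}
Let $\alpha$ be a nontrivial automorphism of $T$, and let $K$ be a proper $\alpha$-invariant subgroup. Then the proportion of $x\in T$ with $x^\alpha x^{-1}\in K$ is at most $\beta$.
\end{lemma}

\begin{proof}
We may assume that $K$ is maximal among the proper $\alpha$-invariant subgroups. Then $T{:}\langle\alpha\rangle$ induces a primitive group $X$ on the right cosets of $K$ in $T$, and the proportion in question is the fixed point ratio of $\alpha$. Since $X/T$ is cyclic, $\Cen_X(T)$ is an abelian normal subgroup of $X$. If it were nontrivial, it would be regular and hence self-centralizing, which is impossible. Thus $X$ is almost simple with socle $T$. If $T$ is not alternating, apply Lemma~\ref{LemCited}(b). Otherwise the degree is less than $d!$, and $\alpha$ moves at least one point.
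\end{proof}

In the following two lemmas we treat the two kinds of normal subgroups that arise in primitive groups.

\begin{lemma}\label{LemSemisimple}
Let $M=T_1\times\dots\times T_s\cong T^s$ be a transitive normal subgroup of a permutation group $X$ on $\Gamma$. If $g\in X$ fails to centralize exactly $t$ of the groups $T_j$, then $\fpr_\Gamma(g)\leqslant\beta^{\lceil t/13\rceil}$.
\end{lemma}

\begin{proof}
We may assume that $g$ fixes a point $\omega$. Then $K=M_\omega$ is $g$-invariant and contains no $T_j$. Let $x=(x_1,\dots,x_s)$ be a uniformly random element of $M$, and let $y=x^gx^{-1}$. The point $\omega^x$ is fixed by $g$ if and only if $y\in K$. Define the permutation $\pi$ by $T_{\pi(j)}^g=T_j$, so that
\[
y_j=x_{\pi(j)}^gx_j^{-1}.
\]

Let $K_j$ be the projection of $K$ to $T_j$, let $I=\{j\mid K_j=T_j\}$, and let $K_I$ be the projection of $K$ to $M_I=\prod_{j\in I}T_j$. By Scott's lemma~\cite[p.~328]{Scott}, $K_I$ is a direct product of full diagonal subgroups, one for each part of a partition of $I$. The quotient $K_I/(K\cap M_I)$ is isomorphic to a section of $\prod_{j\notin I}K_j$, so it has no composition factor isomorphic to $T$. Hence $K_I\leqslant K$, and every part has size at least $2$. Choose a fixed-point-free permutation $\sigma$ of $I$ preserving each part. There are isomorphisms $\varphi_j\colon T_{\sigma(j)}\to T_j$ such that $y\in K$ implies all the events
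\[
E_j\colon\quad
\begin{cases}
y_j\in K_j&\text{if }j\notin I,\\
y_j=\varphi_j(y_{\sigma(j)})&\text{if }j\in I.
\end{cases}
\]
Each event involves at most four coordinates of $x$, and each coordinate is involved in at most four events. So each event shares a coordinate with at most twelve others. Among the $t$ events $E_j$ for which $g$ does not centralize $T_j$, we can therefore choose $\lceil t/13\rceil$ that are mutually independent. It remains to show that each of them has probability at most $\beta$. Condition on all coordinates other than $x_j$.

First assume $j\notin I$. If $\pi(j)=j$, then Lemma~\ref{LemSimple} applies. If $\pi(j)\neq j$, then $y_j$ is uniform in $T_j$, and the probability is at most $1/2$.

Next assume $j\in I$ and $\pi(\sigma(j))\neq j$. Then $E_j$ prescribes the value of $y_j$. There is exactly one solution $x_j$ if $\pi(j)\neq j$. If $\pi(j)=j$, the solutions lie in a coset of the proper subgroup $\Cen_{T_j}(g)$. Again the probability is at most $1/2$.

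Finally assume $j\in I$ and $\pi(\sigma(j))=j$. Then $\pi(j)\neq j$, and $E_j$ has the form $\psi(x_j)=ax_j^{-1}b$, where $\psi\in\Aut(T_j)$ and $a,b\in T_j$ are fixed. If $x_0$ is one solution, then every solution $x_j$ gives an element $z=x_jx_0^{-1}$ with $\psi(z)=(z^{-1})^{x_0a^{-1}}$. It is classical that an automorphism of a nonabelian group inverts at most three quarters of its elements. Hence the probability is at most $3/4\leqslant\beta$.
\end{proof}

\begin{lemma}\label{LemAffine}
Let $X$ be a permutation group on $\Gamma$ with a regular elementary abelian normal subgroup $V$, and let $M$ be a normal subgroup of $X$ with $M/\Rad(M)\cong T^s$. Let $r\geqslant1$, and suppose that $g\in X$ fails to centralize at least $3\cdot2^r$ simple direct factors of $M/\Rad(M)$. If $\fpr_\Gamma(g)\geqslant\varepsilon>0$, then
\[
2^r-1\leqslant\big(2r\log_2(1/\varepsilon)\big)^2.
\]
\end{lemma}

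\begin{proof}
Among the simple direct factors not centralized by $g$, choose $2^r-1$ such that $g$ maps none of them to a different one of them. This is possible by considering the cycles of $g$. Label them $T_I$, where $I$ runs over the nonempty subsets of $\{1,\dots,r\}$.

For $x\in\prod_IT_I$, the component of $[x,g]$ in $T_I$ is $x_I^{-1}$ if $g$ moves $T_I$, and is $[x_I,g]$ otherwise. In both cases the set $S_I$ of its possible values contains $1$ and generates $T_I$. Let $I=\{i_1<\dots<i_q\}$. As $T_I$ has trivial center, we can successively choose $s_{I,i}\in S_I$ for $i\in I$ so that
\[
[s_{I,i_1},\dots,s_{I,i_q}]\neq1,
\]
where for $q=1$ this means $s_{I,i_1}\neq1$. Put $s_{I,i}=1$ for $i\notin I$. For each $i\in\{1,\dots,r\}$, take $m_i\in M$ such that the image of $y_i=[m_i,g]$ in $M/\Rad(M)$ has component $s_{I,i}$ in $T_I$ for every $I$. Let $Y=\langle y_1,\dots,y_r\rangle$.

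The element $[y_{i_1},\dots,y_{i_q}]$ has a nontrivial component in $T_I$, and a trivial component in $T_J$ whenever $J\not\supseteq I$. List these $2^r-1$ elements in order of nonincreasing $|I|$. Modulo $\Rad(M)$, none lies in the subgroup generated by the earlier ones. Since $\Cen_M(V)=M\cap V\leqslant\Rad(M)$, it follows that
\[
|Y/\Cen_Y(V)|\geqslant2^{2^r-1}.
\]

On the other hand, $g$ has a fixed point, so $|V:\Cen_V(g)|\leqslant1/\varepsilon$. Hence $|[V,y_i]|=|V:\Cen_V(y_i)|\leqslant\varepsilon^{-2}$ for each $i$. Thus $V/\Cen_V(Y)$ and $[V,Y]$ both have order at most $\varepsilon^{-2r}$. The action of $y\in Y$ on $V$ is determined by the homomorphism $V/\Cen_V(Y)\to[V,Y]$ induced by $y-1$. There are at most $2^{(2r\log_2(1/\varepsilon))^2}$ such homomorphisms, and the lemma follows.
\end{proof}

\begin{lemma}\label{LemFpr}
For every $\varepsilon>0$ there is a positive integer $t_0=t_0(d,\varepsilon)$ with the following property. Let $N$ be a transitive normal subgroup of a permutation group $X$ on $\Gamma$, with $N/\Rad(N)\cong T^s$. Suppose that $g\in X$ fails to centralize exactly $t$ simple direct factors of $N/\Rad(N)$.
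\begin{enumerate}[{\rm(a)}]
\item If $t\geqslant1$, then $\fpr_\Gamma(g)\leqslant\beta$.
\item If $t\geqslant t_0$, then $\fpr_\Gamma(g)\leqslant\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
First assume that $X$ is primitive. If $\Rad(N)=1$, then Lemma~\ref{LemSemisimple} applies. Otherwise $X$ has a regular elementary abelian normal subgroup. Then a nonidentity element fixes at most half of the points, and Lemma~\ref{LemAffine} applies. Thus~(a) holds for primitive groups, and so does~(b) with some integer $t'=t'(d,\varepsilon)$ in place of $t_0$.

In general, take a maximal chain $\calP_0,\dots,\calP_n$ of $X$-invariant partitions, where $\calP_0=\{\Gamma\}$ and $\calP_n$ consists of singletons. Let $K_i$ be the kernel of $N$ on $\calP_i$. For $0\leqslant i<n$, let $J_i=\supp(K_i)\setminus\supp(K_{i+1})$, and let $\tau_i$ be the number of members of $J_i$ not centralized by $g$. Then $t=\sum_i\tau_i$.

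For $B\in\calP_i$, let $B^*$ be the set of parts of $\calP_{i+1}$ contained in $B$, and let $K_{i,B}$ be the kernel of $K_i$ on $B^*$. For fixed $i$, the groups $K_{i,B}$ are conjugate under $N$, and their intersection is $K_{i+1}$. Hence Lemma~\ref{LemSupport}(a) gives $\supp(K_{i,B})=\supp(K_{i+1})$ for every $B$. By Lemma~\ref{LemSupport}(b), the quotient of $K_i^{B^*}$ by its solvable radical is $X_B$-isomorphic to the product of the groups in $J_i$.

The group $X_B^{B^*}$ is primitive, and its normal subgroup $K_i^{B^*}$ is transitive if $J_i$ is nonempty. So for every $B\in\calP_i$ fixed by $g$, we have $\fpr_{B^*}(g)\leqslant\beta$ if $\tau_i\geqslant1$, and $\fpr_{B^*}(g)\leqslant\varepsilon$ if $\tau_i\geqslant t'$. Now $\fpr_{\calP_i}(g)$ is nonincreasing in $i$, and in these two cases it is multiplied by at most $\beta$ or at most $\varepsilon$, respectively, on passing from $i$ to $i+1$. This proves~(a). It also proves~(b) with $t_0=at'$, where $a$ is a positive integer such that $\beta^a\leqslant\varepsilon$.
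\end{proof}

\section{Subgroups satisfying a law}\label{SecLaw}

In this section we show that if a group with a law has a large kernel on a partition, then a random element with distribution $\mu_H$ twists a positive proportion of the parts.

\begin{lemma}\label{LemLaw}
For $0<\rho<1$ there is $\eta=\eta(\ell,\rho)>0$ with the following property. Let $H$ be a permutation group, not necessarily transitive, which satisfies a law in $\calV$ and preserves a partition $\calP$. Let $W$ be the kernel of $H$ on $\calP$. Suppose that $|W^B|\leqslant q$ for all $B\in\calP$, and that
\[
|W|>q^{\rho|\calP|}.
\]
Then a random element with distribution $\mu_H$ twists an independent uniformly random part of $\calP$ with probability at least $\eta$.
\end{lemma}

\begin{proof}
Let $\sigma=\rho/4$ and $\theta_\ell=1$. For $j=\ell,\dots,1$ in turn, choose a positive integer $n_j$ and a real number $\theta_{j-1}$ with $0<\theta_{j-1}\leqslant\theta_j$ such that
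\begin{equation}\label{EqnConstants}
(1-\theta_j\sigma^\ell/2)^{n_j}\leqslant\sigma\quad\text{and}\quad\ell^2n_j^2\sqrt{\theta_{j-1}}\leqslant\sigma.
\end{equation}
Put $\eta_0=\theta_1/(4|\calV|)$ and $\eta=\sigma\eta_0$. Say that a set of parts \emph{determines} a part $B$ if every element of $W$ that acts trivially on all parts in the set also acts trivially on $B$. Call an $H$-orbit $\Delta$ on $\calP$ \emph{good} if a random element with distribution $\mu_H$ twists a uniformly random part in $\Delta$ with probability less than $\eta_0$.

We claim that every good orbit $\Delta$ has a subset of size at most $3\sigma|\Delta|$ that determines all parts in $\Delta$. The claim implies the lemma. Indeed, if the probability in the lemma is less than $\eta$, then the orbits that are not good contain at most $\sigma|\calP|$ parts in total. Then $W$ acts faithfully on the union of at most $4\sigma|\calP|$ parts, and so $|W|\leqslant q^{\rho|\calP|}$, a contradiction.

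Let $\Delta$ be a good orbit. We prove the claim in three steps.

\smallskip
\emph{Step~1: choosing a word.} For $u\in\calV$ and $B\in\Delta$, let $\kappa(u)$ be the probability that $B^{u(\mathbf a)}=B^{u(\mathbf b)}$, where $\mathbf a,\mathbf b\in H^\ell$ are uniform and independent. This does not depend on $B$, as the distribution of $u(\mathbf a)$ is invariant under conjugation. If $u$ is a law of $H$, then $\kappa(u)=1$. So we may take a word $v\in\calV$ of least length $j$ subject to $\kappa(v)\geqslant\theta_j$. For every $u\in\calV$ of length less than $j$ and all $B,B'\in\Delta$,
\begin{equation}\label{EqnSpread}
\Pr\big(B^{u(\mathbf a)}=B'\big)\leqslant\sqrt{\kappa(u)}\leqslant\sqrt{\theta_{j-1}}.
\end{equation}

Write $v=z_1\cdots z_j$, where each $z_i$ is a generator or the inverse of a generator. Let $p_i=z_1\cdots z_{i-1}$ in the first case, and $p_i=z_1\cdots z_i$ in the second. Let $e=2$ if $j\geqslant3$, and $e=1$ otherwise. Let $x$ be the generator with $z_e=x^{\pm1}$, and put
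\[
U=\{p_e^{-1}p_i\mid i\neq e,\ z_i=x^{\pm1}\},
\]
the words being taken in reduced form. Each of them is a subword of $v$ or the inverse of one. None is empty, since $p_i=p_e$ would give a subword $x^{-1}x$ of $v$. None has length $j$, since this would require $\{i,e\}=\{1,j\}$, $z_1=x$ and $z_j=x^{-1}$; then $j\geqslant3$ as $v$ is reduced, contrary to the choice of $e$. Hence~\eqref{EqnSpread} holds for all $u\in U$.

For $B\in\Delta$ and $\mathbf a\in H^\ell$, let
\[
Z(B,\mathbf a)=\{B^{u(\mathbf a)}\mid u\in U\}.
\]
Let $\alpha$ be the probability that $Z(B,\mathbf a)$ determines $B$, for uniform $\mathbf a$. Since $W$ is normal in $H$, this does not depend on $B\in\Delta$.

\smallskip
\emph{Step~2: we have $\alpha\geqslant\theta_j/2$.} Choose $B\in\Delta$ and $\mathbf a,\mathbf b\in H^\ell$ uniformly and independently. Let $g=v(\mathbf a)v(\mathbf b)^{-1}$ and $C=B^{p_e(\mathbf a)}$. The pair $(C,\mathbf a)$ is uniformly distributed. Hence, with probability at least $\theta_j-\alpha$, the element $g$ fixes $B$ and the set $Z(C,\mathbf a)$ does not determine $C$. This event depends only on $B$, $\mathbf b$ and the image of $\mathbf a$ in $(H/W)^\ell$. Condition on values of these data for which it occurs.

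Let $W_0$ be the subgroup of $W$ that acts trivially on all parts in $Z(C,\mathbf a)$. Then $W_0^C\neq1$. Replace the entry $a_x$ of $\mathbf a$ by $wa_x$, where $w\in W_0$ is uniform and independent. This does not change the conditional distribution of $\mathbf a$. When the letters of $v$ are applied one after another, starting from $B$, the element $w^{\pm1}$ is applied on the part $B^{p_i(\mathbf a)}$ for each $i$ with $z_i=x^{\pm1}$. For $i\neq e$ this part lies in $Z(C,\mathbf a)$, and $w$ acts trivially on it. So the restriction of $g$ to $B$ becomes
\[
h_1\,(w|_C)^{\pm1}\,h_2,
\]
where the bijections $h_1\colon B\to C$ and $h_2\colon C\to B$ do not depend on $w$. This is nontrivial with probability at least $1/2$. As $\Delta$ is good, we obtain
\[
\frac{\theta_j-\alpha}{2|\calV|}<\eta_0\leqslant\frac{\theta_j}{4|\calV|},
\]
and so $\alpha\geqslant\theta_j/2$.

\smallskip
\emph{Step~3: sampling.} Form a random subset $S$ of $\Delta$ by including each part independently with probability $\sigma$. Fix $B\in\Delta$, and take $n_j$ uniform tuples $\mathbf a_1,\dots,\mathbf a_{n_j}$, independently of each other and of $S$. By~\eqref{EqnSpread} and~\eqref{EqnConstants}, the sets $Z(B,\mathbf a_i)$ fail to be pairwise disjoint with probability at most $\sigma$. Given tuples for which they are pairwise disjoint, the events $Z(B,\mathbf a_i)\subseteq S$ are independent, and each has probability at least $\sigma^\ell$. If one of these events occurs for an $i$ such that $Z(B,\mathbf a_i)$ determines $B$, then $S$ determines $B$. Averaging over the tuples and using Step~2, we see that $S$ fails to determine $B$ with probability at most
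\[
\sigma+(1-\alpha\sigma^\ell)^{n_j}\leqslant2\sigma.
\]
Add to $S$ all the parts in $\Delta$ that it does not determine. The resulting set determines every part in $\Delta$ and has expected size at most $3\sigma|\Delta|$. This proves the claim.
\end{proof}

\section{Examples}

The first lemma gives the examples mentioned in Remark~(II).

\begin{lemma}\label{LemWreath}
Let $W_n=\A_5\wr\dots\wr\A_5$, with $n$ terms, act on $5^n$ points. Then $\lambda(W_n)=n$. Moreover, $W_n$ is a product of $3n$ abelian subgroups, and also a product of three nilpotent subgroups.
\end{lemma}

\begin{proof}
Let $m=5^{n-1}$, so that $W_n=\A_5^m{:}W_{n-1}$ with $W_0=1$. The base group is the unique minimal normal subgroup, and so $\lambda(W_n)=n$. Write $\A_5=P_2P_3P_5$ with $P_p$ a Sylow $p$-subgroup and $P_2P_3=\A_4$. Then the base group is the product $P_2^mP_3^mP_5^m$ of three abelian groups, which gives the first factorization by induction. If $W_{n-1}=Q_2Q_3Q_5$ with $Q_p$ a $p$-group, then
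\[
W_n=(P_2^mQ_2)(P_3^mQ_3)(P_5^mQ_5),
\]
because $W_{n-1}$ normalizes each $P_p^m$. This gives the second.
\end{proof}

It is known that general linear groups are products of a bounded number of abelian subgroups; compare~\cite{DV}. We include a short argument that fixes a constant.

\begin{lemma}\label{LemGL}
For every prime $p\geqslant5$ and every $r\geqslant1$, the group $\GL_{2r}(p)$ is a product of $20$ abelian subgroups.
\end{lemma}

\begin{proof}
Let $U^+$ and $U^-$ be the abelian groups of upper and lower block unitriangular matrices with two diagonal blocks of size $r$. For $a\in\GL_r(p)$ we have
\[
D(a):=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}
=\begin{pmatrix}1&0\\a^{-1}-1&1\end{pmatrix}
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\a-1&1\end{pmatrix}
\begin{pmatrix}1&-a^{-1}\\0&1\end{pmatrix}.
\]
Let $g\in\GL_{2r}(p)$. Its first $r$ columns are independent, so left multiplication by a suitable element of $U^+$ makes its upper left block invertible. Hence $g\in U^+U^-\diag(a,b)U^+$ for some $a,b\in\GL_r(p)$. Every element of $\SL_r(p)$ is a commutator in $\GL_r(p)$ by~\cite{Thompson}. Thus $ba=z[c,c']$, where $z$ is diagonal and $c,c'\in\GL_r(p)$. Then
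\[
\diag(a,b)=D(b^{-1})\,\diag(z,1)\,D(c^{-1})\,D(c'^{-1})\,D(cc').
\]
So $g$ lies in a fixed product of $2+4+1+12+1=20$ abelian subgroups.
\end{proof}

A direct product of groups as in Lemma~\ref{LemGL} is again a product of $20$ abelian subgroups. Therefore Theorem~\ref{ThmFitting} follows from the next lemma.

\begin{lemma}\label{LemTower}
For every $h\geqslant0$ there are a group $G$, an element $y\in G$ and a subgroup $S$ such that $G=SS^yS$, the Fitting height of $\Rad(G)$ is at least $h$, and $S$ is a direct product of groups $\GL_{2r}(p)$ with $p\geqslant5$ prime.
\end{lemma}

\begin{proof}
For $h=0$ take the trivial group. Suppose that $G$, $y$ and $S$ have been found for $h$. Choose a prime $p\geqslant5$ not dividing $|G|$, and embed $G$ in $\GL_n(p)$ with $n$ even. Let $E=\GL_n(p)$, and let $V$ be the additive group of $n\times n$ matrices over $\bbF_p$, on which $(g,e)\in G\times E$ acts by $v\mapsto g^{-1}ve$. Let $\iota\in V$ be the identity matrix, and put
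\[
G^*=V{:}(G\times E),\qquad S^*=S\times E,\qquad y^*=(y,1)\iota.
\]
For $s_1,s_3\in S$, $s_2\in S^y$ and $e_1,e_2,e_3\in E$, we have
\[
(s_1,e_1)(s_2,e_2)^\iota(s_3,e_3)=(s_1s_2s_3,\,e_1e_2e_3)\,v,\quad\text{where }v=s_3^{-1}(e_3-s_2^{-1}e_2e_3)\in V.
\]
We can choose $s_1,s_2,s_3$ so that their product is any given element of $G$. Every square matrix over $\bbF_p$ is a difference of two invertible matrices, since it is equivalent to a diagonal matrix and $p$ is odd. So we can next choose $e_2$ and $e_3$ to make $v$ arbitrary, and then choose $e_1$ to make $e_1e_2e_3$ arbitrary. Hence $G^*=S^*(S^*)^{y^*}S^*$.

Finally, $V{:}\Rad(G)$ is a solvable normal subgroup of $G^*$. Its Fitting subgroup is $V$, because $\Rad(G)$ is a $p'$-group acting faithfully on $V$. Thus its Fitting height is at least $h+1$.
\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}

Let $H_1,\dots,H_k$ be subgroups of $G$, each satisfying a law in $\calV$, and suppose that~\eqref{EqnCover} holds. Throughout this section $g$ is a random element of $G$ with distribution
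\[
\frac1k\left(\mu_{H_1}+\dots+\mu_{H_k}\right),
\]
and $\bbE$ denotes expectation with respect to $g$. We first bound the alternating composition factors.

\begin{lemma}\label{LemAlternating}
There is an integer $d=d(k,\ell)\geqslant6$ such that $G$ has no alternating composition factor of degree greater than $d$.
\end{lemma}

\begin{proof}
A word in $\calV$ is not a law of $\Sy_{\ell+1}$, as one can choose permutations for which its successive prefixes send a point to distinct points. Hence it is not a law of $\A_{\ell+3}$, and no $H_i$ has an alternating composition factor of degree greater than $\ell+3$.

Let $M\cong\A_n^s$ be a chief factor of $G$ with $n>6$. Then $G/\Cen_G(M)$ embeds in $\Sy_n\wr\Sy_s$ and so is a permutation group of degree $ns$. By~\eqref{EqnCover} and Lemma~\ref{LemCited}(c),
\[
(n!/2)^s\leqslant k(\ell+3)^{kns}.
\]
Thus $n!\leqslant2k(\ell+3)^{kn}$, which bounds $n$ in terms of $k$ and $\ell$.
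\end{proof}

With this $d$, and with the functions of Lemmas~\ref{LemBlocks} and~\ref{LemLaw}, put
\[
\beta=1-\frac1{d!},\qquad b=b(d,1/k),\qquad\rho=\frac1{4k(b+2)},\qquad\gamma=\frac{\eta(\ell,\rho)}{kb}.
\]
These constants depend only on $k$ and $\ell$.

\begin{lemma}\label{LemDrop}
Let $M$ be a nonabelian chief factor of $G$ whose set $\Sigma$ of simple direct factors has size at least $k$. Then there is a $G$-invariant partition $\calP$ of $\Sigma$, with parts of size at most $b$, such that
\[
\bbE\,c_M(g)\leqslant\bbE\,\fpr_\calP(g)-\gamma.
\]
\end{lemma}

\begin{proof}
Write $M\cong T^s$ with $T$ simple. By Lemma~\ref{LemBlocks}, there is an invariant partition $\calP$ of $\Sigma$ into parts of size $b_0\leqslant b$ such that $|G^\calP|\leqslant2^{s/k}$. The group $\overline G=G/\Cen_G(M)$ acts faithfully, by conjugation, on the disjoint union of the groups in $\Sigma$. We regard $\calP$ also as a partition of this union.

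Let $W_i$ be the kernel on $\calP$ of the image $\overline{H_i}$ of $H_i$ in $\overline G$. From~\eqref{EqnCover} and $k\leqslant2^s$ we deduce that
\[
|T|^s\leqslant|\overline G|\leqslant k\,|G^\calP|^k\prod_{i=1}^k|W_i|\leqslant4^s\prod_{i=1}^k|W_i|.
\]
Since $|T|>16$, some $i$ satisfies $|W_i|\geqslant|T|^{s/(2k)}$. By Lemma~\ref{LemCited}(a), the group induced by $W_i$ on a part has order at most
\[
b_0!\,|\Aut(T)|^{b_0}\leqslant q:=|T|^{(b+2)b_0}.
\]
Now $q^{\rho|\calP|}=|T|^{s/(4k)}<|W_i|$, so Lemma~\ref{LemLaw} applies to $\overline{H_i}$. It follows that the expected proportion of the parts twisted by $g$ is at least $\eta(\ell,\rho)/k$.

Every member of $\Sigma$ centralized by $g$ lies in a part fixed by $g$. A part twisted by $g$ is fixed by $g$, but at least one of its $b_0$ members is not centralized. The inequality follows.
\end{proof}

For $0\leqslant m\leqslant\lambda(G)$, define
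\[
u(m)=\max\big\{\bbE\,\fpr_\Omega(g)\ \big|\ \Omega\text{ is a transitive $G$-set with }\lambda(G^\Omega)\geqslant m\big\}.
\]
The regular action shows that such $G$-sets exist. Clearly $0\leqslant u(m)\leqslant1$. With the function of Lemma~\ref{LemFpr}, put
\[
\varepsilon=\gamma/2,\qquad t_0=t_0(d,\varepsilon),\qquad n=\max\{b,\,k,\,\lceil t_0/\varepsilon\rceil\},\qquad C=n^2+2.
\]

\begin{lemma}\label{LemRecursion}
If $C\leqslant m\leqslant\lambda(G)$, then $u(m)\leqslant u(m-C)-(1-\beta)\gamma$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a transitive $G$-set such that $X=G^\Omega$ satisfies $\lambda(X)\geqslant m$. By Lemma~\ref{LemLength}(d), there is a minimal normal subgroup $M=N/\Rad(X)$ of $X/\Rad(X)$ whose set $\Sigma$ of simple direct factors satisfies $\lambda(G^\Sigma)\geqslant m-1$. Note that $\Rad(N)=\Rad(X)$ and that $M$ is a chief factor of $G$. Since $|\Sigma|^2\geqslant\lambda(G^\Sigma)>n^2$, we have $|\Sigma|>k$.

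Let $\calP$ be the partition given by Lemma~\ref{LemDrop}. The kernel of $G$ on $\calP$ has orbits of size at most $n$ on $\Sigma$. So $\lambda(G^\calP)\geqslant m-C$ by Lemma~\ref{LemLength}(c), and hence
\begin{equation}\label{EqnChief}
\bbE\,c_M(g)\leqslant u(m-C)-\gamma.
\end{equation}

Let $\calQ$ be the set of $N$-orbits on $\Omega$. For $\Gamma\in\calQ$, let $N_{(\Gamma)}$ be the kernel of $N$ on $\Gamma$, and let
\[
\Sigma(\Gamma)=\Sigma\setminus\supp(N_{(\Gamma)}).
\]
The groups $N_{(\Gamma)}$ have trivial intersection, so the sets $\Sigma(\Gamma)$ cover $\Sigma$ by Lemma~\ref{LemSupport}(a). As $G$ is transitive on both $\calQ$ and $\Sigma$, these sets have a common size $r\geqslant1$, and all members of $\Sigma$ lie in the same number of them.

Let $c_\Gamma(g)$ be the proportion of the members of $\Sigma(\Gamma)$ centralized by $g$, and let $\phi_\Gamma(g)$ be the proportion of the points of $\Gamma$ fixed by $g$. Then
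\begin{equation}\label{EqnAverage}
c_M(g)=\frac1{|\calQ|}\sum_{\Gamma\in\calQ}c_\Gamma(g)\quad\text{and}\quad\fpr_\Omega(g)=\frac1{|\calQ|}\sum_{\Gamma\in\calQ}\phi_\Gamma(g).
\end{equation}
If $g$ does not fix $\Gamma$, then $\phi_\Gamma(g)=0$. If $g$ fixes $\Gamma$, then Lemma~\ref{LemFpr} applies to the transitive normal subgroup $N^\Gamma$ of $X_\Gamma^\Gamma$. By Lemma~\ref{LemSupport}(b), the number $t$ in that lemma equals $r(1-c_\Gamma(g))$.

First assume $r>n$. For an orbit $\Gamma$ fixed by $g$, either $t\geqslant t_0$ and $\phi_\Gamma(g)\leqslant\varepsilon$, or $t<t_0$ and $c_\Gamma(g)\geqslant1-\varepsilon$. Thus $\phi_\Gamma(g)\leqslant c_\Gamma(g)+\varepsilon$ for all $\Gamma\in\calQ$. From~\eqref{EqnAverage} and~\eqref{EqnChief} we obtain
\[
\bbE\,\fpr_\Omega(g)\leqslant u(m-C)-\gamma/2\leqslant u(m-C)-(1-\beta)\gamma.
\]

Next assume $r\leqslant n$. The kernel of $G$ on $\calQ$ preserves every set $\Sigma(\Gamma)$, so its orbits on $\Sigma$ have size at most $n$. Hence $\lambda(G^\calQ)\geqslant m-C$ by Lemma~\ref{LemLength}(c). For an orbit $\Gamma$ fixed by $g$, either $c_\Gamma(g)=1$ or $\phi_\Gamma(g)\leqslant\beta$. In both cases $\phi_\Gamma(g)\leqslant\beta+(1-\beta)c_\Gamma(g)$. Therefore~\eqref{EqnAverage} and~\eqref{EqnChief} yield
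\[
\bbE\,\fpr_\Omega(g)\leqslant\beta\,\bbE\,\fpr_\calQ(g)+(1-\beta)\,\bbE\,c_M(g)\leqslant u(m-C)-(1-\beta)\gamma.\qedhere
\]
\end{proof}

Let $j=\lfloor\lambda(G)/C\rfloor$. Applying Lemma~\ref{LemRecursion} with $m=C,2C,\dots,jC$, we get
\[
0\leqslant u(jC)\leqslant1-j(1-\beta)\gamma.
\]
Since $1-\beta=1/d!$, it follows that
\[
\lambda(G)<C\left(1+\frac{d!}{\gamma}\right).
\]
The right-hand side depends only on $k$ and $\ell$. Together with Lemma~\ref{LemAlternating}, this proves Theorem~\ref{ThmMain}.

\begin{proof}[Proof of Corollary~$\ref{CorProfinite}$]
After adding trivial factors, we may assume that $H_1H_2\cdots H_k$ has measure at least $1/k$. Its image in each finite continuous quotient of $G$ then has density at least $1/k$. So~\eqref{EqnCover} holds in each such quotient, and Theorem~\ref{ThmMain} bounds their nonsolvable lengths by a common integer. The series used to define the subgroups $D_m$ commutes with epimorphisms, so its terms in these quotients form inverse systems with surjective maps. Their limits form a finite series of closed normal subgroups of $G$. Each quotient of this series is an inverse limit, under epimorphisms, either of solvable groups or of direct products of nonabelian simple groups. It is accordingly prosolvable or a Cartesian product of nonabelian finite simple groups.
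\end{proof}

\end{document}
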